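\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Corollary}[Th]{Corollary}
\newtheorem{Definition}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bV}{\mathbf V}
\newcommand{\sL}{\mathscr L}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Sel}{\op{Sel}}
\newcommand{\Sym}{\op{Sym}^2}
\newcommand{\Frob}{\op{Frob}}
\newcommand{\tr}{\op{tr}}
\newcommand{\pr}{\op{pr}}
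\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Symmetric squares of congruent lattices]{Iwasawa Invariants for Symmetric Squares of Congruent Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p\geq5$, and let $T_1$ and $T_2$ be Galois-stable lattices attached to two $p$-ordinary cuspidal newforms, of arbitrary levels, characters and weights at least $2$. Suppose that the lattices, together with their ordinary lines, are isomorphic modulo a power $\varpi^m$ of a uniformizer. We prove that the imprimitive $p$-adic L-functions of every even twist of their symmetric squares are congruent modulo $\varpi^m$ up to a unit, on both the analytic and the algebraic side. This removes from a theorem of Ray, Sujatha and Vatsal the Ihara hypothesis, the cotorsion hypothesis, and every restriction on the residual representation, which may now be reducible. We also show that residual data do not determine the $\mu$-invariants: both are unbounded in an explicit residually irreducible Hida family.
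\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq5$, and let $g_1$ and $g_2$ be $p$-ordinary cuspidal eigenforms with congruent Hecke eigenvalues. Greenberg and Vatsal \cite{GV} discovered that the Iwasawa invariants of such forms can be compared once the Euler factors at the bad primes are removed. Emerton, Pollack and Weston \cite{EPW} extended the comparison to forms of different weights. Ray, Sujatha and Vatsal \cite{RSV} obtained the analogue for the symmetric square twisted by a character $\psi$: if the analytic or algebraic $\mu$-invariant vanishes for $g_1$, then it vanishes for $g_2$, and the corresponding imprimitive $\lambda$-invariants agree. Their theorem assumes that
\begin{itemize}
\item the forms have the same even weight, and their characters $\epsilon_i$ are unramified at $p$;
\item the residual representation is absolutely irreducible and $p$-distinguished;
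\item the prime-to-$p$ part of $(\psi\epsilon_i)^2$ is residually nontrivial;
\item the Selmer groups are cotorsion; and
\item a variant of Ihara's lemma holds (in higher weight they refer to a forthcoming thesis of Maletto).
\end{itemize}
We remove all five assumptions. We also work modulo any power of the maximal ideal, so that the result has content when the $\mu$-invariants are positive.

We need some notation. Fix an isomorphism $\mathbb C\cong\mathbb C_p$. Let $K/\Q_p$ be a finite extension containing the eigenvalues and character values under discussion, with integers $\cO$ and uniformizer $\varpi$. Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$, with Galois group $\Gamma$. Put $\Lambda=\cO[[\Gamma]]$, and let $\Lambda_{(\varpi)}$ be its localization at the prime $(\varpi)$. The invariants $\mu$ and $\lambda$ extend additively to $\op{Frac}(\Lambda)^\times$, with $\mu(\varpi)=1$. Frobenius elements are arithmetic, and $G_p$ is the decomposition group at $p$.

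By an \emph{ordinary newform} we mean a $p$-ordinary, $p$-stabilized cuspidal newform $g=\sum a(n,g)q^n$ of weight $k\geq2$, of any tame level $M$ and any character $\epsilon$. Put $\alpha=a(p,g)$. Its Galois representation $V$ is absolutely irreducible, with $\op{trace}(\Frob_q)=a(q,g)$ for $q\nmid Mp$ and $\det V=\epsilon\chi_{\cyc}^{k-1}$. There is a unique $G_p$-stable line $V^+$ with unramified quotient, and $\Frob_p$ acts on this quotient by $\alpha$. For a $G_\Q$-stable lattice $T\subset V$, put
\[
T^+=T\cap V^+,\qquad T^-=T/T^+,\qquad T^{\min}=\cO[G_\Q]\,T^+,
\]
and let $\delta(T)$ be the length of $T/T^{\min}$. Thus $\delta(T)=0$ if $T/\varpi$ is irreducible.

Let $\psi$ be any even Dirichlet character, and $S_0$ a finite set of primes $q\neq p$. The analytic $p$-adic L-function $\sL^{\an}_{S_0}(T,\psi)\in\op{Frac}(\Lambda)$ is characterized by the formula
\begin{equation}\label{interp}
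\eta\big(\sL^{\an}_{S_0}(T,\psi)\big)=\varpi^{\delta(T)}\,\alpha^{-2r}\,G(\overline{\psi\eta})\,\frac{L_{S_0}(\Sym g\otimes\psi\eta,1)}{\pi\,\Omega_g}
\end{equation}
for all finite order characters $\eta$ of $\Gamma$ of sufficiently large conductor $p^r$. Here $G$ is the Gauss sum, $L_{S_0}$ omits the Euler factors at $S_0$, and $\Omega_g$ is Hida's canonical period (Definition \ref{period}).

On the algebraic side, put $\bV=\Sym V\otimes\psi$ and $\bA=\Sym T\otimes\psi\otimes K/\cO$. Let $\bA^-=\Sym T^-\otimes\psi\otimes K/\cO$, a quotient of $\bA$ as a $G_p$-module. Greenberg's Selmer group $\Sel^{S_0}(\bA)$ consists of the classes in $H^1(\Q_\infty,\bA)$ which are locally trivial away from $S_0\cup\{p\}$ and vanish in $H^1(I,\bA^-)$, where $I$ is the inertia group of $\Q_\infty$ at $p$. Following \cite{Gre89}, we put
\begin{equation}\label{algdef}
\sL^{\alg}_{S_0}(T,\psi)=\op{char}\big(\Sel^{S_0}(\bA)^\vee\big)\big/\op{char}\big(H^0(\Q_\infty,\bA)^\vee\big),
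\end{equation}
which is defined up to $\Lambda^\times$. The denominator is a unit unless $g$ has complex multiplication.

For $q\neq p$, let $\gamma_q$ be the image of $\Frob_q$ in $\Gamma$, and put
\[
P_q(g,\psi)=\det\big(1-q^{-1}\gamma_q\Frob_q\mid\bV_{I_q}\big)\in\Lambda .
\]
This is a polynomial in $\gamma_q$ with constant term $1$, hence a unit of $\Lambda_{(\varpi)}$. We write $\mu^*_{S_0}(T,\psi)$ and $\lambda^*_{S_0}(T,\psi)$ for the invariants of $\sL^*_{S_0}(T,\psi)$, and drop $S_0$ when it is empty. Our first theorem concerns a single form.

\begin{Th}\label{single}
For all $g$, $T$, $\psi$ and $S_0$, the function $\sL^{\an}_{S_0}(T,\psi)$ exists and is nonzero, and $\Sel^{S_0}(\bA)$ is $\Lambda$-cotorsion. For $*\in\{\an,\alg\}$ we have $\sL^*_{S_0}(T,\psi)\in\Lambda_{(\varpi)}$ and, up to $\Lambda^\times$,
\[
\sL^*_{S_0}(T,\psi)=\varpi^{\delta(T)}\,\sL^*(T^{\min},\psi)\prod_{q\in S_0}P_q(g,\psi).
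\]
\end{Th}

In particular these functions lie in $\Lambda$ whenever they lie in $\Lambda\otimes\Q$. The algebraic case shows that $\varpi^{\delta(T)}$ is the factor in \eqref{interp} which makes the main conjecture independent of the lattice. Our main result is the following.

\begin{Th}\label{main}
Let $g_1,g_2$ be ordinary newforms of tame levels $M_1,M_2$, with stable lattices $T_1,T_2$, and let $m\geq1$. Suppose that there is an isomorphism of $\cO[G_\Q]$-modules $T_1/\varpi^m\cong T_2/\varpi^m$ which carries $T_1^+/\varpi^m$ onto $T_2^+/\varpi^m$. Let $\psi$ be even, and let $S_0$ contain the primes dividing $M_1M_2$. Then for each $*\in\{\an,\alg\}$ there is $u\in\Lambda^\times$ such that
\begin{equation}\label{cong}
\sL^*_{S_0}(T_1,\psi)\equiv u\,\sL^*_{S_0}(T_2,\psi)\pmod{\varpi^m\Lambda_{(\varpi)}}.
\end{equation}
Consequently the following statements hold.
\begin{enumerate}
\item If $\mu^*(T_1,\psi)<m$, then $\mu^*(T_2,\psi)=\mu^*(T_1,\psi)$ and $\lambda^*_{S_0}(T_2,\psi)=\lambda^*_{S_0}(T_1,\psi)$.
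\item If $\mu^{\an}(T_1,\psi)=\mu^{\alg}(T_1,\psi)<m$ and $\lambda^{\an}(T_1,\psi)=\lambda^{\alg}(T_1,\psi)$, then the same relations hold for $T_2$.
\end{enumerate}
\end{Th}

Statement (1) follows from \eqref{cong} on dividing by $\varpi^{\mu^*(T_1,\psi)}$ and reducing modulo $\varpi$. Statement (2) then follows from Theorem \ref{single}.

\begin{Remark}
The condition on ordinary lines is automatic if $T_1^+/\varpi\not\cong T_2^-/\varpi$ as $G_p$-modules. This is so in the setting of \cite{RSV}, where $T_1^+/\varpi$ is ramified. In that setting our functions agree with theirs up to units: take $n=1$ in their interpolation formula and factor the Gauss sum. Thus the case $m=1$ contains their main theorem and makes it unconditional.
\end{Remark}

One would like to go further, and to say that the invariants depend only on the residual representation, at least when it is irreducible. This is false in two ways. First, the bound on $\mu$ cannot be dropped, even for irreducible and $p$-distinguished residual representations.

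\begin{Th}\label{unbounded}
Let $p=5$. There are a ring $\cO$ and ordinary newforms $g_k$, for $k=2,6,10,\dots$, of weight $k$, tame level $29$ and character $\left(\frac{\cdot}{29}\right)$, with the following properties. Their lattices $T_k$ have the same reduction, which is absolutely irreducible and $p$-distinguished, and for every even $\psi$ and each $*\in\{\an,\alg\}$,
\[
\mu^*(T_k,\psi)\geq\tfrac12\op{ord}_\varpi\big(5(k-1)\big).
\]
\end{Th}

Second, the condition on ordinary lines cannot be dropped.

\begin{Proposition}\label{lines}
For every $p\geq5$ there are ordinary newforms $g_1,g_2$ of the same weight, with congruent $U_p$-eigenvalues and isomorphic absolutely irreducible residual representations, such that $\mu^{\alg}(T_1,\psi)=0<\mu^{\alg}(T_2,\psi)$ for every even $\psi$.
\end{Proposition}

We do not treat $p=2,3$, and we do not prove the main conjecture; see \cite{LZ} and \cite{KRV} for divisibilities obtained from Euler systems. Related comparisons are due to Delbourgo \cite{Del} for tensor products, and, for the two-dimensional representation, to Bianchi \cite{Bia} for higher congruences and to Greenberg--Vatsal and Hirano \cite{Hir} for Eisenstein congruences. Theorem \ref{unbounded} is a residually irreducible counterpart of the unbounded $\mu$-invariants of Bella\"iche and Pollack \cite{BP}.

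We now outline the proofs. Shimura's integral \cite{Sh75}, interpolated as in Hida's work \cite{Hi90}, expresses $\sL^{\an}_{S_0}$ as the value of a Hecke eigenfunctional on a single $\Lambda$-adic cusp form $\cK$. In \cite{RSV} the functionals for $g_1$ and $g_2$ are congruent because the Hecke algebra is Gorenstein, which is not true in general. We use instead Ohta's theorem that the $\Lambda$-adic cusp forms are a quotient $H/H^+$ of the ordinary Tate module $H$ of the modular tower, where $H^+$ is cyclic over the Hecke algebra. We show that $H^+$ generates $H$ under the Galois group. A map $H\to T$ is then determined by one vector of $T^+$, so congruent lattices receive congruent maps. The same fact replaces Ihara's lemma.

The generation statement is dual to the absence of multiplicative subgroups in $J_1(N)$. Cases of this were proved by Vatsal \cite{Vat} and Ohta \cite{Oh20}. We deduce it from the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. That theorem was used in the same way by Chi, Liu and Nie \cite{CLN} for \'etale isogenies of elliptic curves, in their work on Stevens' conjectures; we apply it to the whole Jacobian.

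On the algebraic side, cotorsion is a consequence of theorems of Newton--Thorne \cite{NT} and Kato \cite{Kat}. The congruence comes from using a Selmer complex \cite{Nek} in place of the residual Selmer group of \cite{GV}.

\section{Congruences for the analytic $p$-adic L-functions}

\subsection{Pairings and periods}
We put $h|_k\gamma=\det(\gamma)^{k-1}(cz+d)^{-k}h(\gamma z)$ and $W_L=\mat{0}{-1}{L}{0}$, and write $e$ for the ordinary projector. Let $A$ be prime to $p$, let $n\geq1$, and let $\epsilon_p$ be a character modulo $p^n$. Write $M_k(Ap^n,\epsilon_p)$ and $S_k(Ap^n,\epsilon_p)$ for the modular forms and cusp forms on $\Gamma_1(Ap^n)$ on which $(\Z/p^n)^\times$ acts by $\epsilon_p$. For $f\in S_k(Ap^n,\epsilon_p)$ and $h\in M_k(Ap^n,\epsilon_p)$, put
\[
[f,h]_{A,n}=\frac{i^k}{\varphi(p^n)}\int_{\Gamma_1(Ap^n)\backslash\mathfrak H}f(z)\,(h|_kW_{Ap^n})(-\bar z)\,y^{k-2}\,dx\,dy .
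\]
This twisted Petersson product is bilinear and perfect on cusp forms, and all Hecke and diamond operators are self-adjoint for it.

Suppose that $B=Add'$ is prime to $p$. Let $\pr_d:X_1(Bp^n)\to X_1(Ap^n)$ be the map $z\mapsto dz$. The trace along it is $\tr_dh=\sum_\gamma h|_k\mat{1}{0}{0}{d}\gamma$, where $\gamma$ runs over coset representatives in $\Gamma_1(Ap^n)$. For $f$ of level $Ap^n$ we have
\begin{equation}\label{adj}
[f,h]_{A,n+1}=[f,U_ph]_{A,n},\qquad [f(dz),h]_{B,n}=d^{-1}[f,\tr_{d'}h]_{A,n}.
\end{equation}
These follow by taking traces, from the matrix identities $W_{Lp}\mat{1}{0}{Lb}{1}=\mat{1}{-b}{0}{p}W_L$ and $W_{Bp^n}\mat{1}{0}{0}{d}=d\mat{1}{0}{0}{d'}W_{Ap^n}$. If $U_pf=\alpha f$ with $\alpha$ a unit, it follows that
\[
\ell_{f,A}(h)=\alpha^{-n}[f,h]_{A,n}
\]
is independent of $n$. It satisfies $\ell_{f,A}(U_ph)=\alpha\ell_{f,A}(h)$ and $\ell_{f,A}(eh)=\ell_{f,A}(h)$.

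\begin{Definition}\label{period}
For an ordinary newform $g$ of level $Mp^n$, the period $\Omega_g$ is a generator of the $\cO$-module $\ell_{g,M}\big(eS_k(Mp^n,\epsilon_p;\cO)\big)$.
\end{Definition}

By multiplicity one, $\ell_{g,M}(g)\neq0$, and $\ell_{g,M}(h)/\ell_{g,M}(g)$ is the coefficient of $g$ in $h$. Hence $\Omega_g$ is $\ell_{g,M}(g)$ divided by the congruence number of $g$. Up to a unit this is the canonical period $p^{k/2-1}\{g,g\}/(g,g)$ of \cite{RSV}, when the latter is defined.

\subsection{Ordinary families and their Tate modules}
Let $\Lambda_w=\cO[[\Z_p^\times]]$. Let $\bS(A)$ be the module of ordinary $\Lambda_w$-adic cusp forms on $\Gamma_1(A)$, and $\bT(A)$ its full Hecke algebra. Put
\[
H=\varprojlim_n\,eT_pJ_1(Ap^n)\otimes\cO,\qquad H_1=eT_pJ_1(Ap)\otimes\cO .
\]
Here the modular curves classify elliptic curves with a torsion point, and the Hecke operators act by Albanese functoriality. We use the following theorems, which require no residual hypothesis.

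\begin{itemize}
\item[(H)] (Hida \cite{Hi86a}, \cite{Hi86b}, \cite[\S1]{Hi88}.) The modules $\bS(A)$, $\bT(A)$ and $H$ are finite and projective over $\Lambda_w$. For $k\geq2$, the specialization of $\bS(A)$ at $x\mapsto x^k\epsilon_p(x)$ is $eS_k(Ap^n,\epsilon_p;\cO)$. The operators $\tr_d$ preserve integral $p$-adic cusp forms, and induce $\Lambda_w$-linear maps $\bS(B)\to\bS(A)$ compatible with specialization. The coinvariants of $H$ under the diamond action of $1+p\Z_p$ are $H_1$. For $q\nmid Ap$, $\Frob_q$ satisfies $X^2-T(q)X+q\langle q\rangle=0$ on $H$.
\item[(O)] (Ohta \cite{Oh95}, \cite{Oh00}; see \cite[\S1.7]{FK}.) There is an exact sequence of $\bT(A)[G_p]$-modules $0\to H^+\to H\to H^-\to0$, with $H^+\cong\bT(A)$ and $H^-\cong\bS(A)$ as $\bT(A)$-modules. The module $H^-$ is unramified, and an open subgroup of inertia acts through $\chi_{\cyc}$ on the image $H_1^+$ of $H^+$ in $H_1$.
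\end{itemize}
We regard $\ell_{f,A}$ as a functional on $\bS(A)$, by specializing at the weight and character of $f$.

\subsection{Formal groups and unbounded denominators}
We use the theorem of \cite{CDT} in its version for number fields (Theorem 1.0.1 there, and the remark to which it refers). It implies that a modular function for a finite index subgroup of $\op{SL}_2(\Z)$, which is holomorphic on $\mathfrak H$ and has Fourier coefficients in the integers of a number field, is invariant under a congruence subgroup.

Let $n\geq5$, $X=X_1(n)$ and $J=J_1(n)$. For a place $v\mid p$ of $\overline\Q$, let $T^0_v\subset T_pJ$ be the Tate module of the formal group of $J$ at $v$, taken over a field where $J$ is semistable. It is a saturated submodule.

\begin{Proposition}\label{gen}
We have $T_pJ=\sum_{v\mid p}T_v^0$.
\end{Proposition}

\begin{proof}
Suppose not. Then some subgroup of index $p$ in $T_pJ$ contains every $T_v^0$. It equals $T_pJ'$ for an isogeny $J'\to J$ of degree $p$. Choose a number field $E\supset\mu_n$ over which the isogeny is defined and $J$ is semistable everywhere.

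At every finite place $v$ of $E$, the isogeny induces an isomorphism between the formal groups of the N\'eron models. For $v\nmid p$ this holds because its degree is invertible. For $v\mid p$, it induces an isogeny of $p$-divisible formal groups, and the Tate module of the source is $T_pJ'\cap(T_v^0\otimes\Q)=T^0_v$. So the kernel is a finite flat group scheme of order $1$.

Embed $X$ in $J$ using the cusp $\infty$, and put $Y=X\times_JJ'$. This is a geometrically connected \'etale cover of $X$ of degree $p$, with the $E$-rational point $y=(\infty,0)$. Choose a generator $F$ of $E(Y)$ over $E(X)$ which is integral over $\Z[j]$. Its expansion at $y$ lies in $E((q))$, and we claim that the coefficients are algebraic integers.

Over $E$, the curve $X$ is the generic fibre of the smooth $\Z$-scheme $X_\mu(n)$ which classifies generalized elliptic curves with an embedding of $\mu_n$. By the N\'eron property, $X\to J$ extends to a map from this scheme to the N\'eron model $\mathcal J$. For a finite place $v$, with completed local ring $\cO_v$, the Tate curve therefore gives a map $\op{Spec}\cO_v[[q]]\to\mathcal J$ which sends $q=0$ to the zero section. This map factors through the formal group, so it lifts to the N\'eron model of $J'$. We obtain a point of $Y$ over $\cO_v[[q]]\otimes\Q$ which lifts the Tate point and passes through $y$. Thus $F(q)\in\cO_v((q))\otimes\Q$. Since $F(q)$ is integral over the normal ring $\cO_v((q))$, it belongs to that ring. This proves the claim.

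The cover $Y$ corresponds to a normal subgroup $\Gamma'\subset\Gamma_1(n)$ of index $p$, namely the stabilizer of $F$. By \cite{CDT}, $\Gamma'$ is a congruence subgroup. Since $Y\to X$ is unramified at the cusps, $\Gamma'$ contains $\mat{1}{1}{0}{1}$ and all $\op{SL}_2(\Z)$-conjugates of $\mat{1}{n}{0}{1}$. Wohlfahrt's theorem \cite{Woh}, that the level of a congruence subgroup containing $-1$ is the least common multiple of its cusp widths, gives $\pm\Gamma'\supset\Gamma(n)$. Hence $\pm\Gamma'\supset\Gamma_1(n)$, a contradiction.
\end{proof}

\begin{Corollary}\label{cyclic}
The $\bT(A)[G_\Q]$-module $H$ is generated by $H^+$.
\end{Corollary}

\begin{proof}
Take $n=Ap$, and let $v$ be our fixed place. The module $H_1/H_1^+$ is torsion-free and unramified. By Tate's full faithfulness theorem, the map $eT_v^0\to H_1/H_1^+$ comes from a homomorphism from a connected $p$-divisible group to an \'etale one, so it is zero. Thus $eT^0_v\subset H_1^+$. By Proposition \ref{gen}, the Galois conjugates of $H_1^+$ generate $H_1$. Now apply Nakayama's lemma.
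\end{proof}

\subsection{Independence of the period from the level}

\begin{Proposition}\label{ihara}
Let $A\mid B$ be prime to $p$, with $A\geq5$. Let $c_d\in\cO$, for $d\mid B/A$, be such that some $c_d$ is a unit. Then $\sum c_d\tr_d:\bS(B)\to\bS(A)$ is surjective.
\end{Proposition}

\begin{proof}
Let $R$ be the ring of integers of a large finite extension of $\widehat{\Q_p^{\mathrm{ur}}}$, containing $\cO$ and $\mu_{Bp}$. Write $\Omega(A)=eS_2(\Gamma_1(Ap);R)$, viewed as a module of differentials. By (H) and Nakayama's lemma, it is enough to show that $\sum c_d\tr_d:\Omega(B)\to\Omega(A)$ is surjective.

Let $\mathcal G_A$ be the $e$-part of the formal group of $J_1(Ap)$ over $R$. We first check that its cotangent space is $\Omega(A)$. The semistable model of $X_1(Ap)$ has two components in its special fibre, each stable under the diamond operators. Let $W=\mat{p}{y}{Ap}{pw}$, of determinant $p$, be an Atkin--Lehner matrix. Let $v_\infty(\omega)$ be the valuation of the $q$-expansion of $\omega$, and put $v_0(\omega)=v_\infty(W^*\omega)$. Then $\omega$ lies in the cotangent space of the N\'eron model if and only if $v_\infty(\omega)\geq0$ and $v_0(\omega)\geq0$; see \cite[\S8]{Gro}. The matrix $\mat{1}{b}{0}{p}W$ lies in $\Gamma_0(Ap)\mat{p}{*}{0}{p}$ if $p\nmid1+bA$, and in $\Gamma_0(Ap)W\mat{p}{0}{0}{1}$ otherwise. Since $z\mapsto pz$ multiplies $dq/q$ by $p$, we get
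\[
v_0(U_p\omega)\geq\min\{v_\infty(\omega),\,v_0(\omega)+1\}.
\]
By iteration, $v_\infty(\omega)\geq0$ implies $v_0(e\omega)\geq0$, as required.

We saw above that $T_p\mathcal G_A\subset H_1^+$. By (O) and Tate's theorem, $\mathcal G_A$ is of multiplicative type. Hence
\begin{equation}\label{cot}
\Omega(A)\cong\op{Hom}_{\Z_p}(T_p\mathcal G_A,R),
\end{equation}
and likewise for $B$. These isomorphisms are compatible with the maps $\pr_{d*}$ and $\pr_d^*$ of Jacobians, which commute with $U_p$ and induce on differentials the pullback and $\tr_d$ respectively.

The pullback map $h\mapsto\sum c_d\,d\,h(dz)$ from $\Omega(A)$ to $\Omega(B)$ is injective modulo the maximal ideal of $R$. Indeed, the leading term of the reduced $q$-expansion comes from the least $d$ with $c_d$ a unit. By \eqref{cot}, $\sum c_d\pr_{d*}$ maps $T_p\mathcal G_B\otimes\cO$ onto $T_p\mathcal G_A\otimes\cO$. It is $G_\Q$-equivariant, so by Proposition \ref{gen} it maps $eT_pJ_1(Bp)\otimes\cO$ onto $eT_pJ_1(Ap)\otimes\cO$.

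The Fricke involutions exchange $e$ with its adjoint $e^*$, and $\pr_d$ with $\pr_{B/Ad}$. Applying the last paragraph to the coefficients $c_{B/Ad}$, we find that $\sum c_d\pr_{d*}$ is also surjective on the $e^*$-parts. By duality under the Weil pairing, $\sum c_d\pr_d^*$ is injective modulo $\varpi$ on $eT_pJ_1(Ap)\otimes\cO$, and hence on the saturated submodule $T_p\mathcal G_A\otimes\cO$. By \eqref{cot}, this is the required surjectivity.
\end{proof}

Call $S_0$ \emph{large} if it contains $2$ and the primes dividing $Mc$, where $c$ is the prime-to-$p$ part of the conductor of $\psi$. For large $S_0$, let $f$ be the depletion of $g$, obtained by deleting the terms $a(n,g)q^n$ with $n$ divisible by a prime of $S_0$. We take
\[
N=4C^2,
\]
where $C$ is a product of sufficiently high powers of all the primes in $S_0$. Then $f$ is an eigenform of tame level $N$, with $U_qf=0$ for $q\mid N$. Let $a_f:\bT(N)\to\cO$ be its system of eigenvalues.

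\begin{Corollary}\label{level}
We have $\ell_{f,N}(\bS(N))=\Omega_g\cO$.
\end{Corollary}

\begin{proof}
Write $f=\sum c_d\,g(dz)$, with $c_d\in\cO$ and $c_1=1$. By \eqref{adj},
\[
\ell_{f,N}=\ell_{g,M}\circ\textstyle\sum c_dd^{-1}\tr_{N/Md}.
\]
If $M\geq5$, apply Proposition \ref{ihara}. If $M\leq4$, choose a multiple $M'\in\{6,8\}$ of $M$ dividing $N$, and put $d=M'/M$. Then $\ell_{g,M'}=\ell_{g,M}\circ\tr_d$. This $\tr_d$ is surjective, since $\tr_d(h(dz))=d^{-1}\deg(\pr_d)h$ and the degree has no prime factor other than $2$ and $3$. So we may replace $M$ by $M'$.
\end{proof}

The next lemma is our substitute for the Gorenstein property. At tame level $N$, fix a generator $\mathbf h$ of $H^+$ and an isomorphism $H^-\cong\bS(N)$.

\begin{Lemma}\label{eval}
Let $v$ generate $T^+$. There is a unique $G_\Q$-equivariant, $a_f$-linear map $\Phi:H\to T$ with $\Phi(\mathbf h)=v$. For any basis of $T^-$, the induced map $\Phi^-:\bS(N)\to T^-\cong\cO$ is a unit multiple of $\varpi^{\delta(T)}\Omega_g^{-1}\ell_{f,N}$.
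\end{Lemma}

\begin{proof}
The space $H_f=H\otimes_{a_f}K$ is nonzero, since $H$ is a faithful finite $\bT(N)$-module. By (H) and Chebotarev's theorem, every element of $G_\Q$ satisfies on $H_f$ its characteristic polynomial on $V$. As $V$ is absolutely irreducible, \cite{BLR} shows that $H_f$ is a direct sum of copies of $V$.

Let $\Phi:H_f\to V$ be nonzero and equivariant. Then $V/K\Phi(\mathbf h)$ is a quotient of $H^-\otimes_{a_f}K$, so it is unramified, and therefore $K\Phi(\mathbf h)=V^+$. By Corollary \ref{cyclic}, $\Phi$ is determined by $\Phi(\mathbf h)$. It follows that $H_f\cong V$, and that $\bS(N)\otimes_{a_f}K\cong V/V^+$ is a line.

Scale $\Phi$ so that $\Phi(\mathbf h)=v$. Corollary \ref{cyclic} gives $\Phi(H)=T^{\min}$, so $\Phi^-$ has image $\varpi^{\delta(T)}\cO$. The functional $\Omega_g^{-1}\ell_{f,N}$ is also $a_f$-linear, so it is proportional to $\Phi^-$. Its image is $\cO$, by Corollary \ref{level}.
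\end{proof}

\subsection{Explicit formulae and the $\Lambda$-adic kernel}
Keep $S_0$ large, and put $S=S_0\cup\{p\}$ and $D=C/c$. Let $k\geq2$. Let $\epsilon=\epsilon_N\epsilon_p$ be a character with $\epsilon(-1)=(-1)^k$, where $\epsilon_N$ is defined modulo $N$ and $\epsilon_p$ modulo a power of $p$. Let $\eta$ have conductor $p^r$, with $r\geq2$ larger than the exponents of $p$ in the conductors of $\psi$ and $\epsilon_p$. Put
\[
\chi=\psi\eta,\qquad\vartheta=\chi\epsilon,\qquad N_\chi=Np^{2r},\qquad\theta_\chi(z)=\sum_{j\geq1}\chi(j)q^{j^2}.
\]
Here $\chi$ is primitive of conductor $cp^r$, and $N_\chi$ is a square. For $\nu\neq0$ let $\chi_{-\nu}$ be the character of $\Q(\sqrt{-\nu})$, and define
\[
C(\nu,w)=L_S(w,\vartheta\chi_{-\nu})\sum_{a,b}\boldsymbol\mu(a)\chi_{-\nu}(a)\vartheta(ab^2)a^{-w}b^{1-2w}.
\]
The sum is over $a,b\geq1$ prime to $Np$ with $(ab)^2\mid\nu$, and $\boldsymbol\mu$ is the M\"obius function. Put $C(0,w)=L_S(2w-1,\vartheta^2)$ and
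\[
h_\epsilon=\theta_{\bar\chi}(D^2z)\sum_{\nu\geq0}C(\nu,2-k)q^\nu .
\]

\begin{Lemma}\label{shimura}
The series $h_\epsilon$ is a modular form of weight $k$, level $N_\chi$ and character $\epsilon$, and $eh_\epsilon$ is cuspidal. If $g$ has weight $k$ and character $\epsilon$, then
\[
\ell_{f,N}(h_\epsilon)=\frac{\varphi(N)}{2^{k+1}}\,\alpha^{-2r}\,G(\bar\chi)\,\frac{L_S(\Sym g\otimes\chi,1)}{\pi}.
\]
\end{Lemma}

\begin{proof}
We follow \cite{Sh75}, keeping track of the constants. Put $\kappa=k-\frac12$, $w=2\sigma+k-1$ and $s=2\sigma+2k-2$. With $j(\gamma,z)$ the automorphy factor of weight $\frac12$, let
\[
\mathcal E(z,\sigma)=L_S(2w,\vartheta^2)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N_\chi)}(\vartheta\chi_{-1}^k)(d_\gamma)\,j(\gamma,z)^{1-2k}\op{Im}(\gamma z)^\sigma .
\]
We have $L_S(\Sym g\otimes\chi,s)=L_S(2w,\vartheta^2)\sum_j\chi(j)a(j^2,f)j^{-s}$. Unfolding therefore gives
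\begin{equation}\label{rs}
\int_{\Gamma_0(N_\chi)\backslash\mathfrak H}f(z)\,(\theta_\chi\mathcal E)(-\bar z)\,y^{k-2}dx\,dy=\frac{\Gamma(s/2)}{(4\pi)^{s/2}}\,L_S(\Sym g\otimes\chi,s).
\end{equation}

For a form $F$ of weight $l$, write $F^*(z)=(-i\sqrt{N_\chi}z)^{-l}F(-1/N_\chi z)$, so that $F^{**}=F$. Poisson summation and \cite[Proposition 1]{Sh75} give
\[
\mathcal E^*(z,\sigma)=i^\kappa N_\chi^{-\kappa/2-\sigma}\sum_{\nu\in\Z}C(\nu,w)\,\xi_\nu(y,\sigma)\,e^{2\pi i\nu x},
\]
where $\xi_\nu(y,\sigma)=y^\sigma\int_{\mathbb R}e^{-2\pi i\nu t}(t+iy)^{-\kappa-\sigma}(t-iy)^{-\sigma}dt$. We continue analytically to $\sigma=1-\kappa$, where $s=1$ and $w=2-k$. All the Dirichlet L-functions involved are entire, their characters being ramified at $p$. For $\nu\geq0$ we have $\xi_\nu(y,1-\kappa)=i^{-\kappa}2^\kappa\pi e^{-2\pi\nu y}$, the contribution of the simple pole at $t=-iy$. For $\nu<0$, $\xi_\nu$ is finite there and $L_S(2-k,\vartheta\chi_{-\nu})=0$ by parity. Together with the theta transformation law, this gives
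\[
\mathcal E^*=2^\kappa\pi N_\chi^{\kappa/2-1}\sum_{\nu\geq0}C(\nu,2-k)q^\nu,\qquad
\theta_\chi^*=\frac{N_\chi^{1/4}}{\sqrt2\,G(\bar\chi)}\,\theta_{\bar\chi}(D^2z).
\]
So $h_\epsilon$ is a multiple of $(\theta_\chi\mathcal E)^*$. It is holomorphic at the cusps because its coefficients have polynomial growth. Moreover
\[
i^kh_\epsilon|_kW_{N_\chi}=N_\chi^{k/2-1}h_\epsilon^*=\frac{G(\bar\chi)}{2^{k-1}\pi}\,\theta_\chi\mathcal E .
\]
The formula for $\ell_{f,N}(h_\epsilon)$ now follows from \eqref{rs} at $s=1$, since $\pm\Gamma_1(N_\chi)$ has index $\varphi(N_\chi)/2$ in $\Gamma_0(N_\chi)$.

It remains to prove cuspidality. The value of $\theta_{\bar\chi}(D^2z)$ at a cusp $a/b$ is a multiple of the mean of the periodic function $j\mapsto\bar\chi(j)e^{2\pi iaD^2j^2/b}$. If $p^{2r}\mid b$, the mean is zero, as one sees by summing over $j+tbc/p$ for $t$ modulo $p$. For a form $F$ of weight $k$, let $F(a,b)$ be the constant term of $F|_k\gamma$, where $\gamma\in\op{SL}_2(\Z)$ has first column $(a,b)$. Then
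\[
(U_pF)(a,b)=\sum_{t\bmod p}p^{-1}d_t^{\,k}\,F\big((a+tb)/d_t,\ pb/d_t\big),\qquad d_t=\gcd(a+tb,p).
\]
If $p\mid b$, every $d_t$ is $1$. So $U_p^jh_\epsilon$ vanishes at all cusps with $p\mid b$ once $j\geq2r$. At the other cusps, each further application of $U_p$ then introduces a factor $p^{k-1}$. Hence all constant terms of $eh_\epsilon$ vanish.
\end{proof}

Let $\psi_p$ be the $p$-part of $\psi$, and let $\mathfrak r\in\Lambda_w\widehat\otimes\Lambda$ be the element whose value at $(k,\epsilon_p,\eta)$ is $1-(\psi_p\epsilon_p\eta)(1+p)\cdot(1+p)^{k-1}$. As in \cite{RSV}, we cancel the factor $\varphi(N)$ by averaging over characters.

\begin{Proposition}\label{kernel}
There is an element $\cK\in\bS(N)\widehat\otimes\Lambda$, depending only on $N$ and $\psi$, whose value at each $(k,\epsilon_p,\eta)$ as above is
\[
\mathfrak r(k,\epsilon_p,\eta)\cdot\frac1{\varphi(N)}\sum_{\epsilon_N}eU_ph_{\epsilon_N\epsilon_p},
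\]
the sum being over the $\epsilon_N$ with $\epsilon_N\epsilon_p(-1)=(-1)^k$.
\end{Proposition}

\begin{proof}
For $d$ prime to $p$, Mazur's regularized Bernoulli measure \cite[\S12.2]{Was} is a $\Z_p$-valued measure $\mathbf m_d$ on $(\Z/d)^\times\times\Z_p^\times$ such that
\[
\int\phi(x)x_p^{k-2}\,d\mathbf m_d=\big(1-\phi_p(1+p)(1+p)^{k-1}\big)L_{dp}(2-k,\phi)
\]
for all finite order characters $\phi$ of this group. Here we regularize at the element $(1,1+p)$, and $L_{dp}$ omits the Euler factors at the primes dividing $dp$.

Since $\chi(p)=0$, the coefficients of $U_ph_\epsilon$ involve only indices $\nu$ prime to $p$. Take for $d$ the least common multiple of $N$ and the conductor of $\chi_{-\nu}$. Each coefficient of $\mathfrak rU_ph_\epsilon$ is then a finite sum, over a set of $(j,\nu,a,b)$ independent of $k$, $\epsilon$ and $\eta$, of terms
\[
\bar\chi(j)\,\frac{\boldsymbol\mu(a)\chi_{-\nu}(a)}{ab}\int(\chi\epsilon)(ab^2x)\,(ab^2x_p)^{k-1}\,\chi_{-\nu}(x)\,x_p^{-1}\,d\mathbf m_d(x).
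\]
The integral vanishes when $\epsilon$ has the wrong parity, so we may average over all $\epsilon_N$. The effect is to restrict the integral to the set where $ab^2x\equiv1\pmod N$. Thus there is a series in $(\Lambda_w\widehat\otimes\Lambda)[[q]]$ with values $\mathfrak r\,\varphi(N)^{-1}\sum U_ph_\epsilon$.

Regard this series as a measure on $\Z_p^\times\times\Gamma$ with values in $\cO[[q]]$. The $p$-adic modular forms of tame level $N$ form a closed saturated submodule of $\cO[[q]]$, and our points are Zariski dense. So the measure takes values in that submodule, and we may apply $e$. By Lemma \ref{shimura} and density again, the result takes values in the ordinary cusp forms and is equivariant for the action of $\Z_p^\times$ by weights. It is therefore an element of $\bS(N)\widehat\otimes\Lambda$.
\end{proof}

\subsection{Integrality and congruences}

\begin{proof}[Proof of the analytic part of Theorem \ref{single}]
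Let $S_0$ be large. Let $\mathfrak r_g\in\Lambda$ be the specialization of $\mathfrak r$ at the weight and character of $g$; it is a unit of $\Lambda_{(\varpi)}$. For large $r$, the Euler factor of $\Sym g\otimes\chi$ at $p$ is $1$. The functional $\ell_{f,N}$ kills forms whose character is not that of $g$. So Lemma \ref{shimura} and Proposition \ref{kernel} show that \eqref{interp} is satisfied by
\begin{equation}\label{formula}
\sL^{\an}_{S_0}(T,\psi)=\frac{2^{k+1}\varpi^{\delta(T)}}{\alpha\,\mathfrak r_g}\cdot\frac{\ell_{f,N}(\cK)}{\Omega_g}=u\,\frac{\Phi^-(\cK)}{\mathfrak r_g},
\end{equation}
where $u\in\cO^\times$ comes from Lemma \ref{eval}. As $\Phi^-(\cK)\in\Lambda$, this lies in $\Lambda_{(\varpi)}$. Multiplying and dividing by the units $P_q(g,\psi)$ gives the function for every $S_0$, together with the stated formula. It is nonzero: the functional equation relates the critical point $s=1$ to $s=2k-2\geq k$, and the L-function has no zeros in $\op{Re}s\geq k$ (see \cite{GJ}, \cite{JS}).
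\end{proof}

\begin{proof}[Proof of \eqref{cong} for $*=\an$]
If $q\nmid M_1M_2p$, the units $P_q(g_1,\psi)$ and $P_q(g_2,\psi)$ are congruent modulo $\varpi^m$. So we may enlarge $S_0$, assume that it is large for both forms, and use the same $N$ and the same $\cK$ for both.

We have $a_{f_1}\equiv a_{f_2}\pmod{\varpi^m}$. Indeed, the values on $T(q)$ for $q\nmid Np$ are traces on $T_i$, and the values on $\Lambda_w$ and on the diamond operators are given by $\det T_i$. The value on $U_p$ is the eigenvalue of $\Frob_p$ on $T_i^-$, and the values on $U_q$ for $q\mid N$ are zero. In particular $\mathfrak r_{g_1}\equiv\mathfrak r_{g_2}$.

Choose generators of the $T_i^+$, and of the $T_i^-$, which correspond under the given isomorphism. Let $\Phi_i$ be the maps of Lemma \ref{eval}. Modulo $\varpi^m$ they are two $\bT(N)[G_\Q]$-linear maps $H\to T_1/\varpi^m\cong T_2/\varpi^m$ which agree on $\mathbf h$. By Corollary \ref{cyclic} they are equal. Hence $\Phi_1^-(\cK)\equiv\Phi_2^-(\cK)\pmod{\varpi^m\Lambda}$, and \eqref{formula} finishes the proof.
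\end{proof}

\section{Congruences for Selmer groups: the algebraic side}

Let $S_0$ be large and $S=S_0\cup\{p\}$. In this section $c$ denotes complex conjugation. For a discrete $\cO[\op{Gal}(\Q_S/\Q)]$-module $B$ with a $G_p$-quotient $B^-$, put
\[
C(B)=\op{Cone}\big(C^\bullet(\Q_S/\Q,B_\Lambda)\to C^\bullet(\Q_p,B^-_\Lambda)\big)[-1],
\]
where $B_\Lambda=\op{Hom}_{\mathrm{cts}}(\Lambda,B)$ consists of $\cO$-linear maps. By Shapiro's lemma, the two terms compute cohomology over $\Q_\infty$ and over its completion $\Q_{\infty,p}$.

The terms of $C(\bA)$ are injective $\Lambda$-modules. Its Pontryagin dual is therefore a complex of flat modules, with finitely generated homology. Let $P_\bullet$ be its minimal free resolution. Passing to the submodule killed by an ideal commutes with forming cochains. Hence $P_\bullet/\varpi^m$ is a minimal free resolution of $C(\bA[\varpi^m])^\vee$ over $\Lambda/\varpi^m$.

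\begin{Lemma}\label{ranks}
We have $P_i=0$ for $i\neq0,1,2$, and $\op{rank}P_1=\op{rank}P_0+\op{rank}P_2$.
\end{Lemma}

\begin{proof}
By minimality, the rank of $P_i$ is the dimension of $H^i$ of the analogous cone with coefficients $\bA[\varpi]$ and $\bA^-[\varpi]$ over $\Q$ and $\Q_p$. In degree $3$ this is the cokernel of $H^2(\Q_S/\Q,\bA[\varpi])\to H^2(\Q_p,\bA^-[\varpi])$. It vanishes by Poitou--Tate duality, since $S_0\neq\emptyset$. Tate's Euler characteristic formulae give the relation between the ranks, as $\bA[\varpi]^{c=-1}$ and $\bA^-[\varpi]$ both have dimension $1$.
\end{proof}

\begin{Lemma}\label{bk}
For every even Dirichlet character $\theta$, we have $H^1_f(\Q,\op{Ad}^0V\otimes\theta)=0$.
\end{Lemma}

\begin{proof}
Newton and Thorne \cite[Theorem B]{NT} prove that the adjoint Bloch--Kato Selmer group of a non-CM regular algebraic cuspidal representation of $\op{GL}_2$ over a totally real field is zero. If $g$ is not CM, apply this to its base change to the real cyclic field cut out by $\theta$.

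If $g$ is CM, then $\op{Ad}^0V\otimes\theta$ is the sum of a finite order character and a critical twist of the representation attached to a newform of weight $2k-1$. For the first summand, use the finiteness of class groups. For the second, the twist is not central because $2k-1$ is odd, and Kato \cite[Theorem 14.2]{Kat} proves the finiteness of the Selmer groups of all noncentral critical twists of newforms.
\end{proof}

\begin{Proposition}\label{torsion}
The homology of $P_\bullet$ is $\Lambda$-torsion, $\Sel^{S_0}(\bA)$ is cotorsion, and
\[
\sL^{\alg}_{S_0}(T,\psi)=\op{char}H_1(P_\bullet)/\op{char}H_0(P_\bullet).
\]
\end{Proposition}

\begin{proof}
For the first claim it suffices to find one twist $W$ of $\bV$ by a character of $\Gamma$ for which the cone over $\Q$ is acyclic. Since $\bV=\op{Ad}^0V\otimes\psi\epsilon\chi_{\cyc}^{k-1}$, we may take $W=\op{Ad}^0V(1)\otimes\theta$, where $\theta=\psi\epsilon\omega^{k-2}\eta$ is even. Here $\omega$ is the Teichm\"uller character. Choose $\eta$ of such large order that, for each $q\in S$, the groups $H^0(\Q_q,\cdot)$ and $H^2(\Q_q,\cdot)$ vanish on all local subquotients of $W$. Then $H^1(\Q_q,W)=0$ for $q\in S_0$.

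The cone has $H^0=0$. Its $H^1$ is the Selmer group with local condition $H^1(\Q_p,W^+)$, where $W^+=\ker(W\to W^-)$. This condition has dimension $2=\dim W^{c=1}$. By the Greenberg--Wiles formula, the Selmer group has the same dimension as the dual Selmer group of $W^*(1)=\op{Ad}^0V\otimes\theta^{-1}$. The dual condition at $p$ is $H^1(\Q_p,U)$, where $U=\op{Hom}(V/V^+,V^+)\otimes\theta^{-1}$. The character $U$ agrees with $\chi_{\cyc}^{k-1}$ on an open subgroup of inertia, so $H^1_f(\Q_p,U)$ is the whole of the line $H^1(\Q_p,U)$. The dual Selmer group thus lies in $H^1_f(\Q,W^*(1))$, which is zero by Lemma \ref{bk}. By Lemma \ref{ranks}, the cone is acyclic.

Now $H_2(P_\bullet)$ is a torsion submodule of $P_2$, hence zero. It follows that $H^1(\Q_S/\Q_\infty,\bA)$ maps onto $H^1(\Q_{\infty,p},\bA^-)$, and we get an exact sequence
\begin{multline*}
0\to H^0(C(\bA))\to H^0(\Q_\infty,\bA)\to H^0(\Q_{\infty,p},\bA^-)\\
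\to H^1(C(\bA))\to\Sel^{S_0}(\bA)\to H^1_{\mathrm{ur}}(\Q_{\infty,p},\bA^-)\to0 .
\end{multline*}
The two local terms are the kernel and cokernel of $\Frob-1$ on the cotorsion module $(\bA^-)^I$. They have the same characteristic ideal, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of the algebraic part of Theorem \ref{single}]
Cotorsion for large $S_0$ implies it for all $S_0$. The denominator in \eqref{algdef} has $\mu=0$, so $\sL^{\alg}_{S_0}(T,\psi)\in\Lambda_{(\varpi)}$.

The representation $\bV$ has a one-dimensional constituent only if $g$ has CM by a field $E$, and that constituent is then the even character $\psi\chi_E\det V$. Its Tate dual is odd, so $H^0(\Q_\infty,\bV^*(1))=0$. Given this and cotorsion, \cite[Propositions 2.1 and 2.4]{GV} show that $\Sel^{S_0}(\bA)/\Sel(\bA)$ is the sum of the groups $H^1(\Q_{\infty,v},\bA)$ for $v$ above $S_0$, and that its dual has characteristic ideal generated by $\prod_{q\in S_0}P_q(g,\psi)$.

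The change of lattice is computed as in \cite{PR}; we may take $S_0$ large. Let $\bA^{\min}$ be attached to $T^{\min}$. Let $B$ and $B^-$ be the kernels of $\bA^{\min}\to\bA$ and $\bA^{\min,-}\to\bA^-$. Then $B^-$ has length $2\delta(T)$. Since $(\Sym T)^{c=-1}=T^{c=1}\otimes T^{c=-1}$, the module $B^{c=-1}$ has length $\delta(T)$. Apply Proposition \ref{torsion} to the exact sequence $0\to C(B)\to C(\bA^{\min})\to C(\bA)\to0$. The Euler characteristic formulae for the finite modules $B$ and $B^-$ give
\[
\sL^{\alg}_{S_0}(T^{\min},\psi)\big/\sL^{\alg}_{S_0}(T,\psi)=\varpi^{\op{length}B^{c=-1}-\op{length}B^-}=\varpi^{-\delta(T)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{cong} for $*=\alg$]
As in the analytic case, we may assume $S_0$ large. The pairs $(\bA[\varpi^m],\bA^-[\varpi^m])$ for the two lattices are isomorphic. Minimal resolutions are unique up to isomorphism, so the two complexes $P_\bullet$ are isomorphic modulo $\varpi^m$. Lifting bases, we may assume that the matrices of their differentials $d_1,d_2$ are congruent modulo $\varpi^m$.

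Since $H_0(P_\bullet)$ is finitely generated over $\cO$, the map $d_1$ is surjective over $\Lambda_{(\varpi)}$. So we can split the basis of $P_1$, in the same way for both complexes, to get $P_1=P_1'\oplus P_1''$ with $d_1':P_1'\to P_0$ invertible over $\Lambda_{(\varpi)}$. Let $d_2'':P_2\to P_1''$ be the second component of $d_2$. The complex $P_\bullet$ is an extension of $[P_2\to P_1'']$ by $[P_1'\to P_0]$, so Proposition \ref{torsion} gives
\[
\sL^{\alg}_{S_0}(T,\psi)=\det d_2''/\det d_1'
\]
up to $\Lambda^\times$. The numerators for $T_1$ and $T_2$ are congruent modulo $\varpi^m$, and the denominators are congruent units of $\Lambda_{(\varpi)}$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Positive $\mu$-invariants: dihedral examples}

The following lemma adapts an argument of Greenberg \cite[\S5]{Gre99}.

\begin{Lemma}\label{dihedral}
Suppose that $T/\varpi^m=L_1\oplus L_2$ is induced from a character of a real quadratic field, with $G_\Q$ permuting the $L_i$, and that $L_1=T^+/\varpi^m$. Then $\mu^{\alg}(T,\psi)\geq m$ for every even $\psi$.
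\end{Lemma}

\begin{proof}
Take $S_0$ large. The submodule $B=L_1L_2\otimes\psi$ of $\bA[\varpi^m]$ is $G_\Q$-stable and maps to zero in $\bA^-$. So $H^1(\Q_S/\Q_\infty,B)$ maps to $\Sel^{S_0}(\bA)$, with finite kernel. Complex conjugation preserves each $L_i$, and hence acts on $B$ by $-1$. By the global Euler characteristic formula, $H^1(\Q_S/\Q_\infty,B)^\vee$ has $\mu$-invariant at least $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Let $\epsilon$ be the character of $F=\Q(\sqrt{29})$, so that $\epsilon(2)=-1$ and $\epsilon(5)=1$. The space $S_2(\Gamma_0(29),\epsilon)$ is spanned by the newform
\[
q+\sqrt{-5}\,q^2-\sqrt{-5}\,q^3-3q^4-3q^5+\cdots\in\Z[\sqrt{-5}][[q]]
\]
and its complex conjugate \cite[\S7.7]{Sh71}. These forms are ordinary and congruent modulo $\sqrt{-5}$. Let $\mathfrak h$ be the corresponding local component of Hida's Hecke algebra over $\Z_5$. Forms of weight $2$ and character $\epsilon$ which are new at $5$ have $U_5=\pm1\not\equiv-3$. So the weight $2$ quotient of $\mathfrak h$ is $\Z_5[\sqrt{-5}]$, and $\mathfrak h$ is free over $\Z_5[[1+5\Z_5]]$ with basis $1,T(2)$. Take $K$ to contain all quadratic extensions of $\Q_5$.

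For $k\equiv2\pmod4$, let $g=g_k$ be an eigenform of weight $k$ and character $\epsilon$ belonging to $\mathfrak h$. It is the stabilization of a newform $g_0$ of level $29$. The stabilization $g'$ of the complex conjugate of $g_0$ has $a(q,g')=\epsilon(q)a(q,g)$ for $q\neq29$, and $a(29,g')=29^{k-1}/a(29,g)$. Comparing with weight $2$, we see that $g'$ also belongs to $\mathfrak h$. It differs from $g$, because a form of weight at least $2$ has no self-twist by a real quadratic field. Hence $T(2)$ has trace zero, and $T(2)^2=b$ is an Iwasawa function of $k$ with $b(2)=-5$.

The residual representation satisfies $\bar\rho\cong\bar\rho\otimes\epsilon$, and its inertial characters at $5$ are $\omega$ and $1$. It is therefore absolutely irreducible, $p$-distinguished, and induced from a character of $G_F$ whose finite conductor is a prime above $5$. The Teichm\"uller lift $\xi$ of this character gives an ordinary form of weight one. By \cite[Theorem 3]{Wil} this form defines a point of $\mathfrak h$, at which $T(2)=0$ since $2$ is inert in $F$. So $b(1)=0$, and then $b(2)=-5$ forces $b(k)$ to be a unit times $6^{k-1}-1$. Thus
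\[
m:=\op{ord}_\varpi a(2,g)=\tfrac12\op{ord}_\varpi\big(5(k-1)\big).
\]
The points of $\mathfrak h$ defined by $g$, $g'$ and $\xi$ are congruent modulo $\varpi^m$. A residually absolutely irreducible representation is determined by its traces \cite{Car}, so $T_k/\varpi^m\cong(\op{Ind}\xi)/\varpi^m$. The ordinary line is the summand ramified at our place above $5$. Lemma \ref{dihedral} gives the algebraic bound.

For the analytic bound, take $S_0$ large, and let $f,f'$ be the depletions of $g,g'$. Depletion is given by one operator $h\mapsto\sum(c_dh)(dz)$, with integral Hecke operators $c_d$. Apply its adjoint, given by \eqref{adj}, to the weight $k$ specialization of $\cK$, and project to $\mathfrak h$. We obtain a form $xg+x'g'$ with Fourier coefficients in $\Lambda$, such that
\[
x\,\ell_{g,29}(g)=\ell_{f,N}(\cK)=\ell_{f',N}(\cK)=x'\,\ell_{g',29}(g').
\]
The middle equality holds by Lemma \ref{shimura}, since $g$ and $g'$ have the same symmetric square and the same $\alpha$.

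The ratio of $\ell_{g,29}(g)$ to the twisted Petersson product of $g_0$ with itself depends only on $k$ and $\alpha$. By \cite[Theorem 2.1]{AL}, $g_0|_kW_{29}$ is the conjugate newform multiplied by $a(29,g)^{-1}$ and a constant depending only on $k$. Conjugate forms have equal Petersson norms. Therefore $x'=tx$, where $t=a(29,g')/a(29,g)\equiv1\pmod\varpi$. The first Fourier coefficient $(1+t)x$ lies in $\Lambda$, so $x\in\Lambda$. Finally, $(g-g')/\varpi^m$ is integral, so $\ell_{g,29}(g)\in\varpi^m\Omega_g\cO$. Hence $\ell_{f,N}(\cK)/\Omega_g\in\varpi^m\Lambda$, and \eqref{formula} gives the analytic bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lines}]
Choose an imaginary quadratic field $E$ and a real quadratic field $F$ in which $p$ splits. By Tate's lifting theorem there is a two-dimensional Artin representation, unramified at $p$, with projective image $\op{Gal}(EF/\Q)$. It is odd, and can be written both as $\op{Ind}_E^\Q\xi_E$ and as $\op{Ind}_F^\Q\xi_F$. Its reduction $\bar\rho$ is absolutely irreducible, and $G_p$ acts on it by scalars. In particular all ordinary newforms lifting $\bar\rho$ have congruent $U_p$-eigenvalues. Let $L_1,L_2$ be the two $G_F$-stable lines of $\bar\rho$.

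By the Grunwald--Wang theorem, there is a character $\xi'$ of $G_F$ of order $p$, unramified at $p$, with different values at the two primes above $p$. On $\op{Ind}(\xi_F\xi')$, the element $\Frob_p$ has distinct eigenvalues, and its eigenlines reduce to $L_1$ and $L_2$. A $p$-stabilization of the associated form of weight one is a point of Hida's Hecke algebra \cite{Wil}. That algebra is finite and flat over $\Lambda_w$, so this point is a limit of points of weights $1+(p-1)p^j$, defined over a fixed $\cO$. Let $g_2$ be the ordinary newform attached to such a point, with $j$ large. By \cite{Car}, $T_2$ is congruent to $\op{Ind}(\xi_F\xi')$ modulo a high power of $\varpi$. Since $T_2^+\supset(\Frob_p-a(p,g_2))T_2$, the line $T_2^+/\varpi$ is $L_1$ or $L_2$. Lemma \ref{dihedral} gives $\mu^{\alg}(T_2,\psi)>0$.

Let $k\equiv1\pmod{p-1}$ be the weight of $g_2$. By class field theory there is a residually trivial character $\Psi$ of $G_E$, ramified only at one prime above $p$, and equal to $\chi_{\cyc}^{k-1}$ on inertia there. Then $T_1=\op{Ind}(\xi_E\Psi)$ is attached to an ordinary CM newform $g_1$ of weight $k$. The line $T_1^+/\varpi$ is $G_E$-stable, so it is neither $L_1$ nor $L_2$. The module $\bA[\varpi]$ attached to $T_1$ is the sum of two even characters and the odd character $B=L_1L_2\otimes\psi$, and $B$ now maps isomorphically to $\bA^-[\varpi]$. By the Ferrero--Washington theorem (see \cite[\S2]{GV}), the group $H^1(\Q_S/\Q_\infty,\cdot)$ is finite for each even character, and only finitely many classes in $H^1(\Q_S/\Q_\infty,B)$ are unramified at $p$. Thus $\Sel^{S_0}(\bA)[\varpi]$ is finite, and $\mu^{\alg}(T_1,\psi)=0$.
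\end{proof}

\end{document}
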